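\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage{enumerate}

\newcommand{\RR}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cF}{\mathcal F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Competing types in geometric preferential attachment graphs:\\ a phase transition for synchronisation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study two competing types in a geometric preferential attachment graph on a connected homogeneous space, such as a torus or a sphere. Haslegrave, Jordan and Yarrow showed that weakly interacting communities can settle on different proportions of the types, and asked whether different parts of a continuous space can do the same.

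We prove that they cannot if the attractiveness function is integrable, however strongly it favours short edges. For every monotone non-linear type assignment rule, the proportion of each type almost surely converges to the same limit in every region. Under the majority rule, one type takes over the whole space.

For attractiveness $r^{-s}$ on the $d$-dimensional torus we locate the transition exactly: all monotone rules almost surely synchronise if and only if $s<d$. We also find the exact exponent above which regions occupied by a single type can coexist.

\medskip
\noindent\textbf{Keywords:} geometric preferential attachment; vertex types; synchronisation; phase transition; stochastic approximation
\end{abstract}

\section{Introduction}

Antunovi\'c, Mossel and R\'acz \cite{AMR} considered a preferential attachment graph in which each arriving vertex becomes red or blue, according to a rule applied to the types of the vertices it attaches to. They proved that the proportion of red vertices converges. Except in the linear model, the limit is a fixed point of a polynomial $R$ determined by the rule.

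Haslegrave, Jordan and Yarrow \cite{HJY} divided the vertices into finitely many communities, and found that these need not \emph{synchronise}. If $R$ has two linearly stable fixed points and the communities interact weakly enough, then with positive probability they have different limits. The last open problem in \cite[Section 3.1]{HJY} asks whether this can happen when the communities are replaced by a continuous space such as a torus, as in the geometric preferential attachment models of \cite{FFV,Jordan10,MS}. As evidence that it might, at least for strongly geometric models, they point to the process in which each new point copies the type of its nearest predecessor. That process is known to produce a random partition of the space \cite{Aldous,BBCS,Preater}.

This paper answers the question. By analogy with weakly interacting communities, one might expect any sufficiently short-range interaction to let distant regions go their own way. We show (Theorem \ref{thm:sync}) that this is false. For any integrable attractiveness function on a connected homogeneous space, every monotone non-linear rule synchronises almost surely. So does the linear model, under a slightly stronger integrability condition. There is no condition on the range of the interaction or on the number of fixed points of $R$.

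We then take attractiveness $r^{-s}$ on the $d$-dimensional torus, which is integrable when $s<d$. We show (Theorem \ref{thm:critical}) that the majority rule fails to synchronise already at the critical point $s=d$. We also determine (Theorem \ref{thm:pure}) exactly when a purely red and a purely blue region can coexist. Together these results place the transition for synchronisation of all monotone rules at $s=d$ (Theorem \ref{thm:transition}). By the work of Jordan \cite{Jordan10} and Jordan and Wade \cite{JW}, this is also where the degree distribution ceases to be a power law.

The proof of Theorem \ref{thm:sync} has two parts. The first shows that spatial patterns are unstable for the limiting differential equation. Sliding a pattern is a perturbation which changes sign and does not decay, and so a perturbation of constant sign must grow. This idea comes from the theory of monotone dynamical systems with symmetry; see Mierczy\'nski and Pol\'a\v cik \cite{MP} and Ogiwara and Matano \cite{OM}, and the related theorems of Casten and Holland \cite{CH} and Matano \cite{Matano} on convex domains.

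The second part shows that the random process cannot remain near the unstable set. Results of this kind are due to Pemantle \cite{Pemantle} for equilibria in finite dimensions, to Bena\"{\i}m and Faure \cite{BF} for finite-dimensional cooperative systems, and to Bena\"{\i}m and Raimond \cite{BR} for non-degenerate equilibria of self-interacting diffusions. They do not apply here: the state is a measure, patterns come in continuous families, and the interaction may be unbounded. We use a coupling instead, closer in spirit to the treatment of one-dimensional urns by Hill, Lane and Sudderth \cite{HLS}. Exchanging edges between two consecutive vertices can change one type without changing any degree. We show that this single change has a macroscopic effect with probability bounded below, and that this is incompatible with L\'evy's zero--one law.

In related work, Bierwirth and Lengler \cite{BL} study stable interfaces for majority dynamics on a fixed spatial network, through a mean-field approximation. In their setting vertices revise their opinions, whereas here types are permanent and the network grows.

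Section \ref{sec:def} defines the model, and section \ref{sec:results} contains the results and some open problems. The proofs occupy section \ref{sec:proofs}, and in section \ref{sec:examples} we apply the results to three particular rules.

\section{Definitions and notation}\label{sec:def}

\subsection{Graph model}

Let $S$ be a compact metric space with more than one point, and write $|x-y|$ for the distance between $x$ and $y$. We assume that some compact connected group $\Gamma$ of isometries acts transitively on $S$, and let $\mu$ be the invariant probability measure. Tori and spheres are examples. The \emph{attractiveness function} $F:[0,\infty)\to(0,\infty]$ is measurable, finite on $(0,\infty)$, and bounded away from zero on $[0,\operatorname{diam}S]$. We call $F$ \emph{integrable} if $\int F(|x-y|)\,\mu(\mathrm dy)<\infty$; this integral does not depend on $x$.

Fix a positive integer $m$. The graph $G_n$ has vertices $v_1,\ldots,v_n$, at locations $X_1,\ldots,X_n$. We start from a fixed graph $G_{n_0}$ which has $mn_0$ edges, no isolated vertex, and vertices of both types. To form $G_{n+1}$ we choose $X_{n+1}$ with law $\mu$, independently of the past, and join $v_{n+1}$ to $m$ vertices chosen independently with replacement. Given $X_{n+1}=y$, each choice is $v_i$ with probability
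\[
\frac{\deg_n(v_i)F(|X_i-y|)}{D_n(y)},\qquad\text{where}\quad D_n(y)=\sum_{j\le n}\deg_n(v_j)F(|X_j-y|).
\]

\subsection{Type assignment}

A \emph{rule} is a sequence $p_0,\ldots,p_m\in[0,1]$. A new vertex with $j$ edges to red vertices becomes red with probability $p_j$, and otherwise becomes blue. Put
\[
R(z)=\sum_{j=0}^m\binom mj z^j(1-z)^{m-j}p_j .
\]
Let $W_n(y)$ be the probability that a given edge from a new vertex at $y$ goes to a red vertex of $G_n$. That new vertex is then red with probability $R(W_n(y))$. We write $\cF_n$ for the history up to time $n$.

The rule is \emph{monotone} if $p_0\le\cdots\le p_m$. In that case either $R$ is constant or $R'>0$ on $(0,1)$. The \emph{linear model} has $p_j=j/m$, or equivalently $R(z)\equiv z$. A fixed point $z$ of $R$ is \emph{linearly unstable} if $R'(z)>1$.

The \emph{threshold} of a rule is the largest integer $k\ge0$ such that $p_j=0$ and $p_{m-j}=1$ for all $0\le j<k$. Thus every new vertex sends at least $k$ edges to vertices of its own type. The majority rule with odd $m$ has threshold $(m+1)/2$, and the linear model has threshold $1$.

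Define $\pi_n(B)=n^{-1}\#\{i\le n: X_i\in B,\ v_i\text{ red}\}$. The process \emph{synchronises to $z$} if $\pi_n\to z\mu$ weakly. This means that the proportion of red among the vertices in $B$ tends to $z$, for every Borel set $B$ with $\mu(B)>0$ and $\mu(\partial B)=0$.

\section{Results and open problems}\label{sec:results}

Our main result is the following.

\begin{theorem}\label{thm:sync}
Suppose that $F$ is integrable and that the rule is monotone.
\begin{enumerate}
\item If the rule is not linear, then almost surely the process synchronises to a random $z$ which satisfies $R(z)=z$ and $R'(z)\le1$.
\item In the linear model, almost surely every weak limit point of $(\pi_n)$ is a multiple of $\mu$. If $F^p$ is integrable for some $p>1$, then the process almost surely synchronises.
\end{enumerate}
\end{theorem}

\begin{remark}
The proof gives the same conclusions for proportions of edge-ends. Connectedness is essential: two symmetric communities form a homogeneous space, and they can fail to synchronise under the majority rule \cite[Section 5.1]{HJY}.
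\end{remark}

In the remaining results $S$ is the torus $\RR^d/\mathbb Z^d$ and $F(r)=r^{-s}$. The first concerns the critical point, where integrability only just fails.

\begin{theorem}\label{thm:critical}
Let $s=d$, and suppose that the rule has threshold at least $2$. Let $B_1$ and $B_2$ be disjoint closed balls, and let $\eta>0$. With positive probability, for all large $n$, the proportion of blue vertices in $B_1$ and the proportion of red vertices in $B_2$ are both at most $\eta$.
\end{theorem}

For larger $s$ the types can separate completely, as they do in nearest-neighbour colouring. The exponent at which this becomes possible depends on the rule only through its threshold.

\begin{theorem}\label{thm:pure}
Suppose that the rule has threshold $k\ge1$.
\begin{enumerate}
\item Let $s>d(1+1/k)$, and let $B_1,B_2$ be disjoint non-empty compact sets containing no vertex of $G_{n_0}$. With positive probability, every vertex ever placed in $B_1$ is red and every vertex ever placed in $B_2$ is blue.
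\item Let $0\le s\le d(1+1/k)$. Almost surely there is no pair of open balls such that one contains only finitely many blue vertices and the other only finitely many red vertices.
\end{enumerate}
\end{theorem}

Combining the three theorems gives the phase transition.

\begin{theorem}\label{thm:transition}
Let $s\ge0$. The process almost surely synchronises for every $m$ and every monotone rule if and only if $s<d$.
\end{theorem}

Indeed, if $s<d$ then $F^p$ is integrable for some $p>1$, and Theorem \ref{thm:sync} applies. If $s=d$, apply Theorem \ref{thm:critical} to the majority rule with $m=3$. If $s>d$, apply Theorem \ref{thm:pure} to the majority rule with odd $m$ such that $(m+1)/2>d/(s-d)$.

\subsection{Open problems}

Theorem \ref{thm:transition} is sharp for the class of monotone rules. For an individual rule our results leave an interval of exponents undecided.

\begin{problem}
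Can the majority rule with odd $m\ge3$ fail to synchronise for $d<s\le d(m+3)/(m+1)$? Can the linear model fail to synchronise for $d\le s\le2d$?
\end{problem}

Our coupling uses monotonicity of the $p_j$, whereas the deterministic part of the argument only needs $R$ to be strictly increasing with positive derivative on $(0,1)$.

\begin{problem}
Does Theorem \ref{thm:sync} hold whenever $R$ is increasing?
\end{problem}

The proof gives no useful bound on how long a pattern can survive.

\begin{problem}
How does the time needed to synchronise depend on the range of $F$?
\end{problem}

\section{Proofs}\label{sec:proofs}

Throughout, $C$ and $c$ denote positive constants whose values may change from line to line. In sections \ref{sec:sa}--\ref{sec:main} we assume that $F$ is integrable and that the rule is monotone.

\subsection{Stochastic approximation}\label{sec:sa}

Put $K(x,y)=F(|x-y|)$. Rescaling $F$ does not alter the model, so we may assume that $\int K(x,y)\,\mu(\mathrm dy)=1$. Let $\kappa=\inf K\in(0,1]$. For a measure $\nu$ write $\nu(f)=\int f\dd\nu$ and $K\nu(y)=\int K(x,y)\,\nu(\mathrm dx)$, and for a function $f$ write $Kf=K(f\mu)$. We use two facts.
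\begin{enumerate}
\item[(K1)] If $\nu_n\to\nu$ weakly, then $\|K\nu_n-K\nu\|_1\to0$.
\item[(K2)] The functions $Kf$ with $|f|\le1$ are equicontinuous. Among them, $\sup|Kf|\to0$ uniformly as $\|f\|_1\to0$.
\end{enumerate}
Both are clear for bounded continuous $F$. They follow in general by approximating $F$ in $L^1$ of the law of $|x-y|$ under $\mu(\mathrm dy)$, which does not depend on $x$.

Let $\delta_n(B)$ be the total degree in $B$ divided by $2mn$, and let $\rho_n(B)$ be the total degree of the red vertices in $B$ divided by $2mn$. Then $K\delta_n\ge\kappa$ and $W_n=K\rho_n/K\delta_n$. In particular
\begin{equation}\label{eq:W}
|W_n-K\rho_n|\le|K\delta_n-1|.
\end{equation}
Let $\xi_{n+1}$ give mass $1/(2m)$ to the location of each edge-end added at time $n+1$, and let $\xi^{\mathrm r}_{n+1}$ be the part coming from red vertices. With $\gamma_n=1/(n+1)$ and $\phi_n=K(1/K\delta_n)\le1/\kappa$, we have
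\begin{align}
\delta_{n+1}&=\delta_n+\gamma_n(\xi_{n+1}-\delta_n), & \EE(\xi_{n+1}\mid\cF_n)&=\tfrac12(\mu+\phi_n\delta_n),\label{eq:delta}\\
\rho_{n+1}&=\rho_n+\gamma_n(\xi^{\mathrm r}_{n+1}-\rho_n), & \EE(\xi^{\mathrm r}_{n+1}\mid\cF_n)&=\tfrac12\bigl(R(W_n)\mu+\phi_n\rho_n\bigr).\label{eq:rho}
\end{align}
We write $M_{n+1}$ for bounded martingale differences; for these, $\sum\gamma_nM_{n+1}$ converges almost surely.

Convergence of $\delta_n$ was proved under other hypotheses in \cite{Jordan10,Jordan13}. The proof below uses one of the two terms in the Lyapunov function of \cite{Jordan13}.

\begin{lemma}\label{lem:delta}
Almost surely $\|K\delta_n-1\|_1\to0$, $\phi_n\to1$ uniformly, and $\delta_n\to\mu$ weakly. If $F^p$ is integrable for some $p>1$, then also $\sum\gamma_n\|K\delta_n-1\|_1<\infty$ almost surely.
\end{lemma}

\begin{proof}
Let $E_n=-\int\log K\delta_n\dd\mu\in[0,\log(1/\kappa)]$. The function $w(x)=x-\log(1+x)$ is convex, and $w(x)\le\min(|x|,x^2)$ for $x\ge-1/2$. Put $Y=K\xi_{n+1}/K\delta_n$. Then $K\delta_{n+1}=(1+\gamma_n(Y-1))K\delta_n$ and $\mu(Y)=\xi_{n+1}(\phi_n)$, so
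\[
E_{n+1}-E_n=-\gamma_n\bigl(\xi_{n+1}(\phi_n)-1\bigr)+\int w(\gamma_n(Y-1))\dd\mu .
\]
The integrand is at most $\gamma_n^2+w(\gamma_nK\xi_{n+1}/\kappa)$. By Jensen's inequality the integral is at most $\gamma_n\eps_n$, where
\[
\eps_n=\gamma_n+\gamma_n^{-1}\int w\bigl(\gamma_nK(x,y)/\kappa\bigr)\,\mu(\mathrm dy),
\]
and $\eps_n\to0$ by dominated convergence. Next, $\mu(\phi_n)=\mu(1/K\delta_n)\ge e^{E_n}\ge1+E_n$, and $\delta_n(\phi_n^2)\ge\delta_n(\phi_n)^2=1$. Hence \eqref{eq:delta} gives
\[
E_{n+1}\le(1-\gamma_n/2)E_n+\gamma_n\eps_n+\gamma_nM_{n+1},
\]
and therefore $E_n\to0$ almost surely. Pinsker's inequality gives $\|K\delta_n-1\|_1^2\le2E_n$, and then $\phi_n\to1$ uniformly by (K2). For continuous $f$, \eqref{eq:delta} now reads
\[
\delta_{n+1}(f)-\delta_n(f)=\tfrac12\gamma_n\bigl(\mu(f)-\delta_n(f)+o(1)\bigr)+\gamma_nM_{n+1},
\]
so $\delta_n(f)\to\mu(f)$.

If $F^p$ is integrable, where we may take $p\le2$, then $\eps_n=O(n^{1-p})$. The recursion then gives $\EE E_n=O(n^{-c})$, so the series in the statement has finite expectation.
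\end{proof}

The limiting equation for the density of red edge-ends is
\begin{equation}\label{eq:flow}
\partial_tu_t=R(Ku_t)-u_t .
\end{equation}
This is a locally Lipschitz differential equation in $C(S)$, so solutions are unique in both directions of time and depend continuously on their initial values. An \emph{entire solution} is one defined for all $t\in\RR$ with $0\le u_t\le1$. It satisfies
\begin{equation}\label{eq:entire}
u_t=\int_0^\infty e^{-\sigma}R(Ku_{t-\sigma})\dd\sigma .
\end{equation}
Let $\cA$ be the set of functions $u_0$ arising from entire solutions, and write $\Phi_t$ for the flow on $\cA$. By \eqref{eq:entire}, (K2) and the Arzel\`a--Ascoli theorem, $\cA$ is compact in $C(S)$. Consequently the uniform topology on $\cA$ agrees with the weak topology of the measures $u\mu$.

\begin{lemma}\label{lem:apt}
Put $\rho(t)=\rho_{\lfloor e^{2t}\rfloor}$. Almost surely, every sequence $t_j\to\infty$ has a subsequence along which $\rho(t_j+t)\to u_t\mu$ weakly, locally uniformly in $t\in\RR$, for some entire solution $u$.
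\end{lemma}

\begin{proof}
By \eqref{eq:W}, \eqref{eq:rho} and Lemma \ref{lem:delta}, for each $f$ in a countable dense subset of $C(S)$,
\[
\rho_{n+1}(f)-\rho_n(f)=\tfrac12\gamma_n\Bigl(\mu\bigl(fR(\min(K\rho_n,1))\bigr)-\rho_n(f)+o(1)\Bigr)+\gamma_nM_{n+1}.
\]
The Arzel\`a--Ascoli theorem provides a subsequential limit $(\rho^*_t)_{t\in\RR}$, and $\rho^*_t\le\mu$ because $\rho_n\le\delta_n$. By (K1) it solves $\partial_t\rho^*_t=R(K\rho^*_t)\mu-\rho^*_t$. Integrating from $-\infty$ shows that $\rho_t^*$ has a density satisfying \eqref{eq:entire}, and this density is continuous by (K2).
\end{proof}

\subsection{The limit set}

Let $L$ be the set of $u\in\cA$ for which $u\mu$ is a limit point of $(\rho_n)$. By Lemma \ref{lem:apt}, $L$ is non-empty, compact and invariant under $\Phi$, and it accounts for all limit points. The next lemma is a form of the standard chain transitivity of such limit sets; compare \cite{Benaim}.

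\begin{lemma}\label{lem:exit}
Let $H:\cA\to\RR$ be continuous, and let $v,w\in L$ satisfy $H(v)<h<H(w)$. There are an entire solution $u$ in $L$ and $T\in(0,\infty]$ such that $H(u_0)=h$, $H(u_t)\le h$ for $-T<t\le0$, and $u_{-T}=v$ if $T<\infty$.
\end{lemma}

\begin{proof}
Extend $H$ to a weakly continuous function on the measures of mass at most $1$. Choose $s_j\to\infty$ with $\rho(s_j)\to v\mu$, and let $t_j$ be the first time after $s_j$ at which $H(\rho(t))>h$. Pass to a subsequence on which $t_j-s_j\to T\in[0,\infty]$, and apply Lemma \ref{lem:apt}. We have $T>0$ since $H(v)\ne h$.
\end{proof}

Write $\osc u=\max u-\min u$. Since $K\ge\kappa$, we have $\osc Ku\le(1-\kappa)\osc u$. Suppose that an entire solution takes values, for $t\le0$, in an interval on which $(1-\kappa)R'\le q<1$. Then \eqref{eq:entire} gives $\sup_{t\le0}\osc u_t\le q\sup_{t\le0}\osc u_t$, and so
\begin{equation}\label{eq:const}
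u_0\text{ is constant.}
\end{equation}

\begin{lemma}\label{lem:cases}
Suppose that the rule is not linear. Almost surely one of the following holds.
\begin{enumerate}[(i)]
\item $L=\{z\}$, where $R(z)=z$ and $R'(z)\le1$.
\item $L=\{z\}$, where $z\in\{0,1\}$ is a linearly unstable fixed point.
\item Every constant function in $L$ is a linearly unstable fixed point lying in $(0,1)$.
\end{enumerate}
If $R$ is constant then (i) holds.
\end{lemma}

\begin{proof}
The last statement follows from \eqref{eq:entire}, so suppose that $R$ is not constant. We first show that
\begin{equation}\label{eq:barrier}
\text{if $R(h)>h$ and $\min v>h$ for some $v\in L$, then $\min w\ge h$ for all $w\in L$.}
\end{equation}
Otherwise Lemma \ref{lem:exit}, applied to $u\mapsto-\min u$, gives a solution with $\min u_0=h$ and $u_\sigma\ge h$ on some interval $[-t,0]$ with $t>0$. But then $u_0\ge e^{-t}h+(1-e^{-t})R(h)>h$. The analogous statement holds with the types exchanged.

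A constant which is not a fixed point lies on a strictly monotone solution of $\dot z=R(z)-z$. If it belonged to $L$ then so would this whole solution, contradicting \eqref{eq:barrier} or its analogue. Thus all constants in $L$ are fixed points, and there are finitely many of these.

Now let $z\in L$ be constant, and suppose that $L\ne\{z\}$. Assume first that $R'(z)\le1$. Choose $\eps>0$ so small that $[z-\eps,z+\eps]$ contains no other fixed point, that $(1-\kappa)R'\le q<1$ on this interval, and that some $w\in L$ has $\|w-z\|_\infty>\eps$. Apply Lemma \ref{lem:exit} with $H(u)=\|u-z\|_\infty$, $v=z$ and $h=\eps$. As $z$ is an equilibrium, $T=\infty$. By \eqref{eq:const}, $u_0$ is one of the constants $z\pm\eps$, which is impossible. Hence $R'(z)>1$.

If moreover $z=0$, take a non-zero $w\in L$. Then $Kw\ge\kappa\mu(w)>0$, so $\min\Phi_1w>0$. Since $R(h)>h$ for small $h>0$, \eqref{eq:barrier} gives $0\notin L$, a contradiction. In the same way $z\ne1$.
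\end{proof}

\subsection{Instability of patterns}

For $u\in\cA$ and $T>0$ put $a_t=R'(K\Phi_tu)\ge0$. Let $f_t$ solve the adjoint of the linearisation of \eqref{eq:flow}:
\begin{equation}\label{eq:adjoint}
-\partial_tf_t=K(a_tf_t)-f_t\quad(0\le t\le T),\qquad f_T=1 .
\end{equation}
Define $\Lambda(u,T)=\min f_0$. This is the smallest factor by which the linearised flow can multiply the mass of a non-negative perturbation in time $T$. It is continuous in $u$. Since \eqref{eq:adjoint} preserves order as $t$ decreases,
\begin{equation}\label{eq:Lambda}
f_t\ge\exp\int_t^T(\min a_\sigma-1)\dd\sigma\ge e^{-T},\qquad
\Lambda(u,T+T')\ge\Lambda(u,T)\,\Lambda(\Phi_Tu,T').
\end{equation}
The next lemma is where connectedness of $\Gamma$ is used.

\begin{lemma}\label{lem:expand}
In case (iii) of Lemma \ref{lem:cases}, $\min_{u\in L}\Lambda(u,T)\to\infty$ as $T\to\infty$.
\end{lemma}

\begin{proof}
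It is enough to show that $\sup_T\Lambda(u,T)=\infty$ for each $u\in L$. Indeed, compactness then gives $T_0$ such that every $u\in L$ has $\Lambda(u,T)>2$ for some $T\le T_0$. By \eqref{eq:Lambda} it follows that $\Lambda(u,T)\ge2^{T/T_0-1}e^{-T_0}$ for all $u\in L$ and all $T$.

Fix $u\in L$ and write $u_t=\Phi_tu$. If all limit points of $u_t$ as $t\to\infty$ are constant, then they form a connected set of fixed points. So $u_t$ converges to a single linearly unstable fixed point, and \eqref{eq:Lambda} gives the result. We may therefore assume that $u_t$ has a non-constant limit point $v$.

Since $0,1\notin L$, the values of $\mu(w)$ for $w\in L$ are bounded away from $0$ and $1$. As $K\ge\kappa$, all the functions $Kw$ take values in a fixed compact subinterval of $(0,1)$. On this interval $0<a_-\le R'\le a_+$.

Put $I_t=\mu(f_t)$, so that $-\partial_tI_t=\mu((a_t-1)f_t)$. We claim that there are constants $C_0,c_0>0$, independent of $T\ge1$, such that
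\begin{equation}\label{eq:harnack}
f_t\le C_0I_t\quad(0\le t\le T),\qquad \min f_0\ge c_0I_0 .
\end{equation}
Choose $b$ with $\int(K(x,y)-b)_+\,\mu(\mathrm dy)\le a_-/(2a_+)$, and take $C_0>\max(1,2a_+b/a_-)$. Then $K(a_tf_t)\le a_+bI_t+\frac12a_-\max f_t$. At a time and place where $f_t=\max f_t=C_0I_t$, we would have
\[
-\partial_t(f_t-C_0I_t)\le\bigl(a_+b-\tfrac12a_-C_0\bigr)I_t<0 .
\]
So the inequality $f_t<C_0I_t$, which holds at $t=T$, persists as $t$ decreases. For the second bound, \eqref{eq:adjoint} gives $f_0\ge\kappa a_-\int_0^1e^{-t}I_t\dd t$, and $I_t\ge e^{-a_+t}I_0$.

For $\psi\in\Gamma$, the function $u_t\circ\psi$ also solves \eqref{eq:flow}. Thus $g_t=u_t\circ\psi-u_t$ satisfies
\[
\partial_tg_t=\tilde a_tKg_t-g_t,
\]
where $\tilde a_t(x)\ge a_-$ is the average of $R'$ between $Ku_t(x)$ and $Ku_t(\psi x)$. Let $\eps=\kappa a_-/(2C_0)$. By equicontinuity, $|\tilde a_t-a_t|\le\eps$ for all $t$, provided that $\psi$ lies in a suitable neighbourhood of the identity. This neighbourhood generates the connected group $\Gamma$, which acts transitively. So it contains an element $\psi$ with $v\circ\psi\ne v$. For this $\psi$ we have $\limsup_{t\to\infty}\|g_t\|_1>0$.

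Because $\psi$ preserves $\mu$, we have $\mu(g_t)=0$. We may therefore replace $K$ by $K-\kappa$ when applying it to $g_t$, which gives
\[
|Kg_t|\le K|g_t|-\kappa\|g_t\|_1 .
\]
Using \eqref{eq:adjoint}, the symmetry of $K$ and \eqref{eq:harnack}, for almost every $t$ we obtain
\begin{align*}
\partial_t\,\mu(f_t|g_t|)&\le\mu\bigl(f_t(\tilde a_t-a_t)K|g_t|\bigr)-\kappa a_-I_t\|g_t\|_1\\
&\le(\eps C_0-\kappa a_-)I_t\|g_t\|_1=-\eps C_0I_t\|g_t\|_1\le-\eps\,\mu(f_t|g_t|).
\end{align*}
Hence $\|g_T\|_1\le e^{-\eps T}\mu(f_0|g_0|)\le e^{-\eps T}I_0$. By \eqref{eq:harnack}, $\Lambda(u,T)\ge c_0e^{\eps T}\|g_T\|_1$, which is unbounded.
\end{proof}

\subsection{Proof of Theorem \ref{thm:sync}}\label{sec:main}

The main task is to exclude cases (ii) and (iii) of Lemma \ref{lem:cases}.

\subsubsection{Coupling}

The \emph{state} at time $n$ consists of the locations, degrees and types of the vertices. It determines the law of the future states. Two states are \emph{ordered} if they have the same locations and degrees, and every vertex which is red in the first (the \emph{lower} state) is red in the second (the \emph{upper} state).

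Processes started from ordered states can be coupled so that they remain ordered. We use the same new locations and edges in both, and a common uniform variable which is compared with the relevant $p_j$ to decide each type. Primes will refer to the upper process.

Fix an integer $\ell\ge2$, put $T=\frac12\log\ell$, and let $\cC\subseteq\cA$ be a non-empty compact set on which $\Lambda(\cdot,T)\ge8$. Let $u^{(n)}$ be a measurably chosen point of $\cC$ nearest to $\rho_n$, in a fixed metric for the weak topology. We say that the process \emph{$\eps$-tracks from $n$} if, for $n\le i\le\ell n$ and with $t(i)=\frac12\log(i/n)$,
\begin{equation}\label{eq:track}
\|K\delta_i-1\|_1\le\eps\quad\text{and}\quad\bigl\|W_i-K\Phi_{t(i)}u^{(n)}\bigr\|_1\le\eps .
\end{equation}
On the event $L\subseteq\cC$, almost surely the process $\eps$-tracks from every sufficiently large $n$. This follows from Lemmas \ref{lem:delta} and \ref{lem:apt}, together with \eqref{eq:W}, (K1) and continuity of the flow.

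\begin{lemma}\label{lem:amplify}
There are $\eps,q>0$ with the following property. Start the coupled processes from any two distinct ordered states at a sufficiently large time $n$. Then with probability at least $q$, either the lower process fails to $\eps$-track from one of the times $n,\ell n,\ell^2n,\ldots$, or
\[
\liminf_{i\to\infty}\bigl(\rho_i'(S)-\rho_i(S)\bigr)\ge\eps/\ell^2 .
\]
\end{lemma}

\begin{proof}
Let $\nu_i=2mi(\rho'_i-\rho_i)$ be the measure counting edge-ends at vertices whose types differ. Put $N_i=\nu_i(S)$ and $x_i=N_i/(2mi)$. Then $N_i$ is non-decreasing and $N_n\ge1$.

Consider first the times $n\le i\le\ell n$, and stop as soon as \eqref{eq:track} fails for the lower process or $x_i>\eps$. Take $a_t$ and $f_t$ as in \eqref{eq:adjoint}, with $u=u^{(n)}$. Uniformly over $\cC$, the function $f_t$ is bounded above, bounded away from zero, and has a derivative which is Lipschitz in $t$. Define $\beta\in(0,1]$ by $\ell^\beta=2$, and put
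\[
Y_i=(n/i)^{1-\beta}\,\nu_i(f_{t(i)}).
\]
Then $cN_i\le Y_i\le CN_i$, $Y_n\ge8N_n$ and $Y_{\ell n}=2N_{\ell n}/\ell$.

A new vertex at $y$ has different types in the two processes with probability
\[
R(W'_i(y))-R(W_i(y))=\bar a(y)\,\frac{K\nu_i(y)}{2mi\,K\delta_i(y)},
\]
where $\bar a(y)$ is the average of $R'$ between $W_i(y)$ and $W'_i(y)$. Including the new edge-ends at existing vertices, we get for bounded $f$
\begin{equation}\label{eq:nudrift}
\EE\bigl(\nu_{i+1}(f)-\nu_i(f)\mid\cF_i\bigr)=\frac1{2i}\,\nu_i\Bigl(K\bigl(\bar af/K\delta_i\bigr)+\phi_if\Bigr).
\end{equation}
Before stopping, $\|W_i'-W_i\|_1\le x_i/\kappa\le\eps/\kappa$. So $\bar a/K\delta_i$ is bounded, and within $C\eps$ of $a_{t(i)}$ in $L^1$. Write $a=a_{t(i)}$ and take $f=f_{t(i)}$. By (K2), the function integrated in \eqref{eq:nudrift} differs from $K(af)+f$ by at most $e(\eps)$ at every point, where $e(\eps)\to0$ as $\eps\to0$. By \eqref{eq:adjoint},
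\[
f_{t(i+1)}-f_{t(i)}=\frac{f-K(af)}{2i}+O(i^{-2}).
\]
When these are combined the terms $K(af)$ cancel. Taking account of the factor $(n/i)^{1-\beta}$, we find that
\[
\EE(Y_{i+1}-Y_i\mid\cF_i)\ge\bigl(\beta-Ce(\eps)-C/n\bigr)\frac{Y_i}{i}\ge\frac{\beta Y_i}{2i}
\]
for small $\eps$ and large $n$.

Also $|Y_{i+1}-Y_i|\le C(N_{i+1}-N_i+N_i/i)\le C$. By \eqref{eq:nudrift} with $f=1$, it follows that $\EE((Y_{i+1}-Y_i)^2\mid\cF_i)\le CY_i/i$. Hence, for a small constant $\theta>0$, the stopped process $e^{-\theta Y_i}$ is a supermartingale. The probability of reaching time $\ell n$ without stopping, and with $Y_{\ell n}\le4N_n$, is therefore at most $e^{-4\theta N_n}$.

If $Y_{\ell n}>4N_n$ then $x_{\ell n}>2x_n$. If $x_i>\eps$ for some $i\in[n,\ell n]$ then $x_{\ell n}\ge\eps/\ell$. So with probability at least $1-e^{-4\theta N_n}$, either tracking fails or
\begin{equation}\label{eq:double}
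x_{\ell n}\ge\min(2x_n,\eps/\ell).
\end{equation}
Now repeat the argument from the times $\ell n,\ell^2n,\ldots$. If the first $j$ instances of \eqref{eq:double} hold and $n\ge\ell/\eps$, then $N_{\ell^jn}\ge2^j$. Thus with probability at least
\[
q=\prod_{j\ge0}\bigl(1-\exp(-4\theta2^j)\bigr)>0,
\]
either tracking fails at some stage or every instance holds. In the latter case $x_{\ell^jn}\ge\eps/\ell$ for large $j$. Since $N_i$ is non-decreasing, $x_i\ge\eps/\ell^2$ for all large $i$.
\end{proof}

\subsubsection{Switching}

To apply Lemma \ref{lem:amplify} we must change a type without changing any degree. For a deterministic rule such as majority, the types are a function of the graph, so this needs a construction.

\begin{lemma}\label{lem:switch}
Suppose that $R$ is neither constant nor the identity, and let $h>0$. There is a constant $C_1$ with the following property. Given any state at time $n$ with $h\le\rho_n(S)\le1-h$, there is a random pair of distinct ordered states at time $n+2$, each of which has law at most $C_1$ times the true conditional law of the state at time $n+2$.
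\end{lemma}

\begin{proof}
We choose two pairs $(j_1,j_2)$ and $(j_1',j_2')$ with the same sum $j$, to be the numbers of red neighbours of $v_{n+1}$ and $v_{n+2}$ in the two states. We also choose types which the rule allows.

If $0<p_i<1$ for some $i$, take both pairs to be $(i,i)$, with types (blue, blue) and (red, blue). Otherwise there is $b\in\{1,\ldots,m\}$ such that $p_i=0$ for $i<b$ and $p_i=1$ for $i\ge b$, and $m\ge2$ since the rule is not linear. If $b<m$, take the pairs $(b-1,b+1)$ and $(b,b)$, which give (blue, red) and (red, red). If $b=m$, take $(m-1,m-1)$ and $(m,m-2)$, which give (blue, blue) and (red, blue).

Independently sample locations $y_1,y_2$ from $\mu$, a list of $j$ red vertices of $G_n$, and a list of $2m-j$ blue vertices of $G_n$. Within each type, vertices are sampled in proportion to degree. Condition on the event that
\[
D_n(y_1)+D_n(y_2)+mK(y_1,y_2)+\sum_{\text{sampled }v_i}K(X_i,y_2)\le14mn ,
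\]
where the sum counts multiplicity. The left side has mean $4mn+3m\le7mn$, so this event has probability at least $1/2$.

Place the two new vertices at $y_1$ and $y_2$. For the lower state, join $v_{n+1}$ to the first $j_1$ entries of the red list and the first $m-j_1$ entries of the blue list, and join $v_{n+2}$ to the remaining entries. For the upper state do the same with $j_1'$. Assign the types chosen above. The two states have the same degrees, and are ordered and distinct.

On the conditioning event, both $D_n(y_1)$ and $D_{n+1}(y_2)$ are at most $14mn$. So in the true process each of the $2m$ edges goes to its prescribed vertex $v$ with conditional probability at least $\kappa\deg_n(v)/(14mn)$. In our sampling, $v$ was chosen with probability at most $\deg_n(v)/(2mnh)$. The prescribed types have conditional probability bounded below. These comparisons give the constant $C_1$.
\end{proof}

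\subsubsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{thm:sync}, part 1]
Suppose that case (iii) of Lemma \ref{lem:cases} has positive probability. By Lemma \ref{lem:expand}, there are an integer $\ell\ge2$ and $h>0$ such that $\PP(L\subseteq\cC)>0$, where
\[
\cC=\bigl\{u\in\cA:\Lambda(u,\tfrac12\log\ell)\ge8,\ 2h\le\mu(u)\le1-2h\bigr\}.
\]
Take $\eps,q$ from Lemma \ref{lem:amplify} and $C_1$ from Lemma \ref{lem:switch}. For an interval $J$, let $A_n$ be the event that $\limsup_i\rho_i(S)\in J$ and that, for every $i\ge n$, the process $\eps$-tracks from $i$ and $h\le\rho_i(S)\le1-h$. These events increase with $n$. We can choose $J$, of length less than $\eps/\ell^2$, so that some $A_n$ has positive probability.

By L\'evy's zero--one law, there are arbitrarily large $n$ and states at time $n$ from which $A_n$ has conditional probability greater than $1-q/(2C_1)$. Such a state satisfies $h\le\rho_n(S)\le1-h$. Apply Lemma \ref{lem:switch} to it, and continue the two resulting states under the coupling. Each process has law at most $C_1$ times the true conditional law. So with probability greater than $1-q$, both satisfy $A_{n+2}$. When they do, the lower process always tracks, and
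\[
\liminf_i\bigl(\rho'_i(S)-\rho_i(S)\bigr)\le\limsup_i\rho'_i(S)-\limsup_i\rho_i(S)<\eps/\ell^2 .
\]
This contradicts Lemma \ref{lem:amplify}.

For case (ii), by symmetry it suffices to consider $z=0$, so that $p_0=0$ and $R'(0)>1$. Take $\cC=\{0\}$, and choose $\ell$ with $\Lambda(0,T)=e^{(R'(0)-1)T}\ge8$. The process in which every vertex is blue is ordered below the actual process, and always differs from it. It $\eps$-tracks from $n$ whenever $\|K\delta_i-1\|_1\le\eps$ for all $i\ge n$. Fix $n'$, and let $A$ be the event that this inequality holds for all $i\ge n'$ and that $\rho_i(S)\to0$. Lemma \ref{lem:amplify} gives $\PP(A\mid\cF_n)\le1-q$ for all large $n$, so $\PP(A)=0$ by L\'evy's zero--one law. As $n'$ was arbitrary, Lemma \ref{lem:delta} shows that case (ii) has probability zero.

Thus almost surely $\rho_n\to z\mu$, where $R(z)=z$ and $R'(z)\le1$. By (K1) and \eqref{eq:W}, $R(W_n)\to z$ in $L^1$. The strong law for martingale differences now gives $\pi_n\to z\mu$.
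\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sync}, part 2]
By \eqref{eq:const}, $\cA$ consists of constants. Lemma \ref{lem:apt}, (K1) and \eqref{eq:W} then give $\|W_n-\rho_n(S)\|_1\to0$. Hence
\[
\pi_n-\Bigl(\frac1n\sum_{i=n_0}^{n-1}\rho_i(S)\Bigr)\mu\to0
\]
weakly, which proves the first statement. Since $\rho_n(\phi_n)=\mu(W_n)$ and $\rho_n(S)=\mu(K\rho_n)$, equation \eqref{eq:rho} gives
\[
\rho_{n+1}(S)-\rho_n(S)=\gamma_n\,\mu(W_n-K\rho_n)+\gamma_nM_{n+1}.
\]
If $F^p$ is integrable, the first term is absolutely summable by \eqref{eq:W} and Lemma \ref{lem:delta}. So $\rho_n(S)$ converges, and the process synchronises.
\end{proof}

\subsection{Preliminaries for Theorems \ref{thm:critical} and \ref{thm:pure}}

From now on $S$ is the torus, $F(r)=r^{-s}$, and the threshold is $k\ge1$. We write $B(y,r)$ for a ball, and $N_n(B)$ for the total degree in a set $B$ at time $n$.

\begin{lemma}\label{lem:growth}
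Let $(Y_t)_{t_0\le t\le n}$ be non-negative and adapted, with $0\le Y_{t+1}-Y_t\le2m$ and
\[
\EE(Y_{t+1}-Y_t\mid\cF_t)\le a_t+b_tY_t,
\]
where $a_t\ge0$ is adapted and $b_t\ge0$ is deterministic. Fix $\lambda>1$, and put $\Pi_t=\prod_{j=t}^{n-1}(1+\lambda b_j)$. Then with probability at least $1-\exp(-c\log^2n)$, where $c=c(m,\lambda)>0$,
\[
Y_n\le\Pi_{t_0}(Y_{t_0}+\log^2n)+\lambda\sum_{t=t_0}^{n-1}a_t\Pi_{t+1}.
\]
\end{lemma}

\begin{proof}
Choose $c$ with $e^x\le1+\lambda x$ on $[0,2mc]$, and put $\theta_t=c\,\Pi_t/\Pi_{t_0}\le c$. Since $\theta_{t+1}(1+\lambda b_t)=\theta_t$, the process $\exp\bigl(\theta_t Y_t-cY_{t_0}-\lambda\sum_{j=t_0}^{t-1}\theta_{j+1}a_j\bigr)$ is a supermartingale started at $1$. Apply Markov's inequality at time $n$.
\end{proof}

Given $B_1$, $B_2$ and a large integer $n_1$, we define the \emph{prepared process} as follows. The locations are independent and uniform, as before. For $n_0<i\le n_1$, the vertex $v_i$ is red if $X_i$ is nearer to $B_1$ than to $B_2$, and is blue otherwise. It sends all its edges to the most recent earlier vertex of the same type. After time $n_1$ the process evolves normally.

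Since $F>0$, $p_0=0$ and $p_m=1$, the law of the prepared process is absolutely continuous with respect to the true law. It therefore suffices to show that the events in Theorem \ref{thm:critical} and Theorem \ref{thm:pure}, part 1, have probability tending to $1$ for the prepared process as $n_1\to\infty$.

At time $n_1$ all degrees are bounded by a constant, and each $v_i$ with $n_0<i\le n_1$ has degree exactly $2m$, with at most two exceptions. When proving upper bounds we credit each such vertex with degree $2m$ at birth, and credit each initial vertex with its degree at time $n_1$ from the start. With this convention no degree grows before time $n_1$.

In each proof we establish a list of estimates for all $n\ge n_1$. Processes are frozen when an estimate first fails, so we may assume the earlier estimates when bounding the probability of a failure at time $n$. These probabilities will be summable, uniformly in $n_1$. Hence all the estimates hold at all times with probability tending to $1$. Statements about all balls are reduced to polynomially many by rounding centres and radii to a grid of mesh $n^{-2}$.

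\subsection{Proof of Theorem \ref{thm:pure}}

\begin{proof}[Proof of part 1]
The idea is to bound the distance a type can travel by counting chains of vertices, as was done for nearest-neighbour colouring in \cite{BBCS,Preater}.

Put $\sigma=k(s-d)>d$ and fix $\beta\in(0,1/d-1/\sigma)$. Let $\eps>0$ be small, and put $r_n=n^{(\eps-1)/d}$ and $A=2+2d/(s-d)$. By Chernoff's bound, every ball of radius $r_n$ contains between $1$ and $Cn^\eps$ vertices of $G_n$. In particular $D_n\ge r_n^{-s}$ everywhere.

We claim that $N_n(B)\le n^{A\eps}$ for every ball $B$ of radius $r_n$. For $n_1\le t<n$ put $r'_t=r_t\,t^{2\eps/(s-d)}$. The vertex $v_{t+1}$ lands within distance $r'_t$ of $B$ with probability at most $Ct^{(A-1)\eps-1}$. The expected number of edges which it sends to $B$ from further away is at most
\[
CN_t(B)\,r_t^s\,(r'_t)^{d-s}=CN_t(B)\,t^{-1-\eps}.
\]
We apply Lemma \ref{lem:growth} from time $n_1$. The products $\Pi_t$ are bounded, so $N_n(B)\le C(n_1^\eps+\log^2n+n^{(A-1)\eps})$, which proves the claim.

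It follows that $N_n(B(y,r))\le Cn^{A\eps}(r/r_n)^d$ for $r\ge r_n$. Summing over dyadic annuli, a given edge from $v_{n+1}$ has length at least $r$ with conditional probability at most $Cn^{A\eps}(r/r_n)^{d-s}$. Let $h_i$ be the length of the $k$th longest edge from $v_i$. Since the $m$ choices are conditionally independent,
\[
\PP(h_{n+1}\ge r\mid\cF_n,X_{n+1})\le Cn^{kA\eps}(r/r_n)^{-\sigma}.
\]
For small $\eps$ this has two consequences. First, $\PP(h_{n+1}\ge n^{-\beta}\mid\cF_n)$ has a summable bound, because $\sigma(1/d-\beta)>1$. So we may assume that $h_{n+1}<n^{-\beta}$ for all $n\ge n_1$. Second, because $\sigma>d$, for every $x\in S$ we have
\begin{equation}\label{eq:link}
\PP\bigl(|X_{n+1}-x|\le h_{n+1}\mid\cF_n\bigr)\le Cn^{kA\eps}r_n^d\le n^{\beta/4-1}.
\end{equation}

Call $n<i_0<\cdots<i_J\le2n$ a \emph{chain} if $|X_{i_a}-X_{i_{a-1}}|\le h_{i_a}$ for $1\le a\le J$. By \eqref{eq:link} and successive conditioning, the expected number of chains is at most
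\[
n\binom nJn^{J(\beta/4-1)}\le n\bigl(en^{\beta/4}/J\bigr)^J .
\]
For $J=\lceil n^{\beta/2}\rceil$ this is summable, so we may assume that there is no such chain.

Each $v_i$ sends at least $k$ edges to vertices of its own type, and at most $k-1$ of its edges are longer than $h_i$. So it has an earlier vertex of its own type within distance $h_i$. Following these links, every vertex of $G_{2n}$ is within $Jn^{-\beta}\le2n^{-\beta/2}$ of a vertex of $G_n$ of the same type. Summing over $n=n_1,2n_1,4n_1,\ldots$, every vertex is within $Cn_1^{-\beta/2}$ of a vertex of $G_{n_1}$ of the same type.

The distance from $B_1$ to the blue vertices of $G_{n_1}$ is bounded below independently of $n_1$, as is the distance from $B_2$ to the red ones. The result follows for large $n_1$.
\end{proof}

\begin{proof}[Proof of part 2]
By the definition of $k$, either $p_k>0$ or $p_{m-k}<1$, and by symmetry we may assume the former. Since also $p_m=1$, we have $R(z)\ge cz^k$ on $[0,1]$.

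It suffices to consider a fixed pair of balls $B_1,B_2$ with rational centres and radii. If $B_1$ contains only finitely many blue vertices, then $G_n$ has at least $c_1n$ red vertices for all large $n$, where $c_1=\mu(B_1)/2$.

Remove from $B_2$ the balls of radius $c'n^{-1/d}$ around the vertices of $G_n$, with $c'$ so small that at least half its measure remains. Since $F(r)\le Cr^{-d(1+1/k)}$, the integral of $D_n$ over what remains is at most $Cn^{1+1/k}$. By Markov's inequality, $D_n\le Cn^{1+1/k}$ on a subset of $B_2$ of measure at least $\mu(B_2)/4$. If $G_n$ has at least $c_1n$ red vertices, then on this subset $W_n\ge cn^{-1/k}$, and so $R(W_n)\ge c/n$. By the conditional Borel--Cantelli lemma, $B_2$ almost surely receives infinitely many red vertices on the event considered.
\end{proof}

\subsection{Proof of Theorem \ref{thm:critical}}

Here $s=d$ and $k\ge2$. The lengths of edges are now spread over about $\log n$ scales, and no single scale carries much weight. We show that blue vertices remain sparse in $B_1$, outside small neighbourhoods of old vertices. The same argument applies to red vertices in $B_2$.

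Let $\omega$ be the volume of the unit ball in $\RR^d$. We will use the formulae
\[
\int_{|y|>r}|y|^{-d}\,\mu(\mathrm dy)=d\omega\log(1/r)+O(1),\qquad D_n(y)=\int_0^\infty d\,r^{-d-1}N_n(B(y,r))\dd r ,
\]
the first for $r\le1$.

\subsubsection{Growth of degrees}

By Chernoff's bound, every ball of radius $r\in[n^{-1/d}\log^2n,1/2]$ contains $(1+o(1))n\omega r^d$ vertices, uniformly. New vertices have degree at least $m$, so
\begin{equation}\label{eq:crude}
D_n\ge(1-o(1))\,m\omega n\log n\quad\text{everywhere.}
\end{equation}
We need to improve the constant here slightly.

Let $0<b\le1/(12d)$, and let $B$ be a ball of radius $r\ge n^{-b}$. For $\lfloor\sqrt n\rfloor\le t<n$, a vertex landing within distance $r$ of $B$ contributes at most $Cr^d$ to the expected increment of $N_t(B)$. By \eqref{eq:crude}, a vertex landing further away contributes at most $3dbN_t(B)/t\le N_t(B)/(4t)$. Lemma \ref{lem:growth} with $\lambda=2$ gives
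\[
N_n(B)\le Cn^{3/4}+Cnr^d\le Cnr^d,
\]
with $C$ independent of $b$. Hence vertices at distance more than $n^{-b}$ from $y$ contribute at most $Cbn\log n+Cn$ to $D_n(y)$. Fix $b$ so small that a given edge from $v_{n+1}$ is longer than $n^{-b}$ with conditional probability at most $1/4$, wherever $v_{n+1}$ lands.

Now let $r\in[n^{-b/4},1/2]$ and $\sqrt n\le t<n$. If $t\ge n_1$ and $v_{t+1}$ lands in $B(y,r-n^{-b/2})$, it adds at least $7m/4$ edge-ends to $B(y,r)$ in expectation. Vertices born up to time $n_1$ contribute $2m$ each, with boundedly many exceptions. By the Azuma--Hoeffding inequality, $N_n(B(y,r))\ge\frac32mn\omega r^d$. Using this on the indicated range of $r$ improves \eqref{eq:crude} to
\[
D_n\ge(1+db/8-o(1))\,m\omega n\log n .
\]

Consider a vertex $v$ of $G_n$, and separate the case in which $v_{n+1}$ lands within $(n\log n)^{-1/d}$ of it. The expected number of edges from $v_{n+1}$ to $v$ is at most
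\[
\frac{m\omega}{n\log n}+\frac{(1+o(1))\,m\omega\deg_n(v)\log n}{\min D_n}\le(1-2\chi)\frac{\deg_n(v)}n ,
\]
for a constant $\chi>0$. We may therefore apply Lemma \ref{lem:growth}, with $\lambda$ close to $1$, to the total degree of a set of vertices, with $\Pi_t\le C(n/t)^{1-\chi}$. For a single vertex this gives
\begin{equation}\label{eq:hub}
\deg_n(v_i)\le C(n/i)^{1-\chi}\log^2n .
\end{equation}
From here on $\eta$ and $\tau$ are small parameters. Constants $C$ do not depend on them, but the terms $o(\cdot)$ and $O(\cdot)$ may.

\subsubsection{Young vertices}

At time $n$, call $v_i$ \emph{old} if $i\le n^{1-\tau}$, and \emph{young} otherwise. Suppose that some young vertices are selected at birth, with $v_{t+1}$ selected with conditional probability at most $q_t$. By Lemma \ref{lem:growth}, their total degree at time $n$ is at most
\begin{equation}\label{eq:young}
o(n^\tau)+C\sum_{t=\lfloor n^{1-\tau}\rfloor}^{n-1}q_t\,(n/t)^{1-\chi}.
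\end{equation}
Call a dyadic cube $Q$ \emph{large at time $n$} if $\mu(Q)\ge n^{\tau-1}$. By \eqref{eq:young}, the young vertices in each large cube have total degree at most $Cn\mu(Q)$.

Let $r_n$ now denote the power of $2$ with $n^{2\tau-1}\le r_n^d<2^dn^{2\tau-1}$. Let $H_n(y)$ be the fraction of $D_n(y)$ contributed by young vertices within distance $2\sqrt d\,r_n$ of $y$. We claim that for every large cube $Q$,
\begin{equation}\label{eq:micro}
\int_QH_n\dd\mu\le(C\tau+o(1))\,\mu(Q).
\end{equation}
The points of $Q$ within $(n\log n)^{-1/d}$ of a young vertex have measure at most $C\mu(Q)/\log n$, and there we use $H_n\le1$. Any translate of $Q$ is covered by $2^d$ dyadic cubes of the same size, so it has young degree at most $Cn\mu(Q)$. Integrating first over $y$ and then over the displacement $x$ from $y$ to the vertex, the remaining contribution is at most
\[
\frac{Cn\mu(Q)}{\min D_n}\int_{(n\log n)^{-1/d}\le|x|\le2\sqrt d\,r_n}|x|^{-d}\dd x\le(C\tau+o(1))\,\mu(Q).
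\]
This proves \eqref{eq:micro}.

\subsubsection{Old vertices}

Put $\zeta=\chi\tau/2$ and $\varrho_i=\eps\,i^{-(1+\zeta)/d}$, where $\eps>0$ is so small that $\sum_i\omega(2\varrho_i)^d\le\eta$. We first show that, almost surely,
\begin{equation}\label{eq:sparse}
\sup_{y\in S}\sum_{i\le n}\min\Bigl(1,\frac{\varrho_i^d}{|X_i-y|^d}\Bigr)=O(\log\log n),
\end{equation}
with a deterministic implied constant, for all large $n$.

Split the sum into blocks $j<i\le j^2$, where $j=2^{2^a}$ for $a=0,1,\ldots$. For fixed $y$ and large $j$, the terms in a block are independent, lie in $[0,1]$, and have total mean at most $j^{-\zeta/2}$. By Chernoff's bound their sum exceeds $A\ge e$ with probability at most $j^{-\zeta A/2}$. Moving $y$ by at most $\varrho_{j^2}$ changes each term by a factor at most $2^d$, so we need only consider $O(j^{2+2\zeta})$ points $y$. For large fixed $A$, the Borel--Cantelli lemma shows that all but finitely many blocks have sum at most $2^dA$ for every $y$. This proves \eqref{eq:sparse}. As it concerns only the locations, it holds for all $n\ge n_1$ with probability tending to $1$.

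Let $r_*=\dist(B_1,B_2)/4$, and for $n\ge3$ define the \emph{safe set}
\[
U_n=\Bigl\{y:\ \dist(y,B_1)\le\frac{r_*}{\log n},\ \ |y-X_i|\ge\Bigl(2-\frac1{\log n}\Bigr)\varrho_i\text{ for all }i\le n^{1-\tau}\Bigr\}.
\]
These sets decrease with $n$, and $\mu(B_1\setminus U_n)\le\eta$. Let $y\in U_n$. By \eqref{eq:hub} and \eqref{eq:sparse}, the old vertices contribute to $D_n(y)$ at most
\begin{equation}\label{eq:old}
Cn^{1-\chi\tau}\log^2n\sum_{i\le n^{1-\tau}}\frac1{i\,|X_i-y|^d}
\le C\eps^{-d}n^{1-\chi\tau+\zeta}\log^2n\sum_{i\le n^{1-\tau}}\frac{\varrho_i^d}{|X_i-y|^d}=o(n).
\end{equation}

Put $n'=\lfloor(1-\eta)n\rfloor$, so that $1/\log n'-1/\log n\ge\eta/\log^2n$. The complement of $U_{n'}$ consists of a set at distance at least $\eta r_*/\log^2n$ from $y$, together with balls around old vertices. The ball around $X_i$ has radius at most $2\varrho_i$, and is at distance at least $\eta\varrho_i/\log^2n$ from $y$. The integral of $|x-y|^{-d}$ over this ball is $O(\log\log n)$ if $|X_i-y|\le4\varrho_i$, and is at most $C\varrho_i^d/|X_i-y|^d$ otherwise. So \eqref{eq:sparse} gives
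\begin{equation}\label{eq:unsafe}
\int_{S\setminus U_{n'}}|x-y|^{-d}\,\mu(\mathrm dx)=O\bigl((\log\log n)^2\bigr)=o(\log n).
\end{equation}

\subsubsection{Induction}

We show that for every cube $Q$ which is large at time $n$,
\begin{equation}\label{eq:induct}
\PP\bigl(v_{n+1}\text{ is blue and }X_{n+1}\in Q\cap U_n\mid\cF_n\bigr)\le\eta\,\mu(Q).
\end{equation}
For $n<n_1$ the left side is zero, by the definition of the prepared process. Let $n\ge n_1$, and assume \eqref{eq:induct} at earlier times.

A dyadic cube $Q$ of side $r_n$ is large at every time $t\ge\lfloor n^{1-\tau}\rfloor$, since $(1-\tau)^2>1-2\tau$. So $v_{t+1}$ is blue and in $Q$ with conditional probability at most $\eta\mu(Q)+\mu(Q\setminus U_{n'})$ if $t\le n'$, and at most $\mu(Q)$ if $n'<t<n$. By \eqref{eq:young}, the young blue vertices in $Q$ have total degree at most
\[
Cn\bigl(\eta\,\mu(Q)+\mu(Q\setminus U_{n'})\bigr).
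\]

Let $y\in U_n$. If a vertex is at distance more than $2\sqrt d\,r_n$ from $y$, then all points of its cube are at a comparable distance from $y$. So the young blue vertices at such distances contribute to $D_n(y)$ at most
\[
Cn\int_{|x-y|\ge r_n}\bigl(\eta+\mathbf 1_{\{x\notin U_{n'}\}}\bigr)|x-y|^{-d}\,\mu(\mathrm dx)\le(C\eta+o(1))\,n\log n,
\]
by \eqref{eq:unsafe}. Together with \eqref{eq:crude} and \eqref{eq:old}, this gives
\[
1-W_n(y)\le H_n(y)+C\eta+o(1).
\]
Since $k\ge2$, a new vertex at $y$ is blue with probability at most
\[
\binom m2(1-W_n(y))^2\le C\bigl(H_n(y)+\eta^2\bigr)+o(1).
\]
By \eqref{eq:micro}, the left side of \eqref{eq:induct} is at most $(C\tau+C\eta^2+o(1))\mu(Q)$. We choose $\eta$ small, then $\tau$ small, and finally $n_1$ large. This is then at most $\eta\mu(Q)$, which completes the induction.

Taking $Q=S$ in \eqref{eq:induct}, the vertex $v_{n+1}$ is blue and in $B_1$ with conditional probability at most $2\eta$. By the strong law for martingale differences, $B_1$ contains at most $(2\eta+o(1))n$ blue vertices. The corresponding statement for $B_2$ also holds with probability tending to $1$. Since $\eta$ may be taken arbitrarily small, this proves Theorem \ref{thm:critical}.\qed

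\section{Examples}\label{sec:examples}

We finish by applying the results to three rules, and comparing with the case of finitely many communities.

\subsection{Majority rule}

For $m=3$ we have $R(z)=3z^2-2z^3$. The fixed points are $0$, $1/2$ and $1$, and $R'(1/2)=3/2$. By Theorem \ref{thm:sync}, for any integrable $F$ the process almost surely synchronises to $0$ or $1$.

For instance, take $F(r)=1$ for $r\le r_0$ and $F(r)=\theta$ for $r>r_0$. One type takes over the whole torus or sphere, however small the positive constants $r_0$ and $\theta$ are. For two equal communities with relative attractiveness $\theta$ between them, different limits have positive probability when $\theta<1/7$ \cite[Section 5.1]{HJY}.

For $F(r)=r^{-s}$ on the torus, one type almost surely takes over when $s<d$, while at $s=d$ the two types can dominate different regions. Purely red and purely blue regions can coexist if and only if $s>3d/2$. For general odd $m$ this last condition becomes $s>d(m+3)/(m+1)$.

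\subsection{Random visible type}

Take $m=3$, $p_0=0$, $p_1=p_2=1/2$ and $p_3=1$, so that $R(z)=z^3+\frac32z(1-z)$. The fixed points $0$ and $1$ are linearly unstable, so for integrable $F$ the process almost surely synchronises to $1/2$. This rule also synchronises for every finite community structure \cite[Section 5.2]{HJY}.

However, its threshold is $1$. Theorem \ref{thm:pure} therefore shows that for $s>2d$ it can produce purely red and purely blue regions. A sufficiently singular attractiveness function thus permits behaviour which no finite community structure does.

\subsection{Linear model}

The linear model with $m=1$, in which each vertex copies the type of its single neighbour, is the closest relative of nearest-neighbour colouring. For $s<d$ it almost surely synchronises. Regions occupied by a single type, which are a feature of the nearest-neighbour process \cite{BBCS,Preater}, can coexist if and only if $s>2d$.

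\end{document}
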